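\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rk}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\numberwithin{equation}{section}

\theoremstyle{plain}
 \newtheorem{thm}{Theorem}[section]
 \newtheorem{lem}[thm]{Lemma}
 \newtheorem{prop}[thm]{Proposition}
 \newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
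 \newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
 \newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Mass, boundedness and categorical entropy]
{Mass, boundedness and categorical entropy on abelian and K3 surfaces.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Categorical entropy, stability conditions, abelian surfaces, K3 surfaces}
\subjclass[2020]{Primary 14F08, Secondary 14D20}

\begin{abstract}
We bound the minimal mass of an arbitrary complex by the dimension of its
self-extension algebra, on every abelian surface and on every K3 surface whose
algebraic Mukai lattice contains no $A_2$.
We deduce a boundedness theorem modulo autoequivalences and a lower bound for
categorical entropy.
\end{abstract}

\maketitle

\section{Introduction}
The categorical entropy $h_0(\Phi)$ of Dimitrov, Haiden, Katzarkov and
Kontsevich \cite{DHKK} measures how fast an autoequivalence $\Phi$ makes objects
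complicated. Kikuta and Takahashi \cite{KT} conjectured that it is the logarithm
of the spectral radius of $\Phi$ on cohomology.
Yoshioka \cite{Y} proved this for abelian surfaces, using the fact that a
semi-homogeneous sheaf stays semi-homogeneous, up to shift, under every equivalence.
The conjecture fails in general \cite{Fan}, in particular on K3 surfaces
\cite{Ouchi}. There an object can be made arbitrarily complicated without
changing its Mukai vector. Autoequivalences do, however, preserve the number
$$
\ext^*(E,E):=\sum_q \dim \Ext^q(E,E).
$$
We show that this number controls how far $E$ can be simplified.

Let $X$ be a complex abelian surface, or a complex projective K3 surface such that
\begin{equation}\label{eq:star}
\langle \delta,\delta' \rangle \ne 1
\text{ for all algebraic Mukai vectors $\delta,\delta'$ of square $-2$.}
\tag{$*$}
\end{equation}
This condition holds in Picard rank one. It also holds if $(D^2) \in 4\Z$ for
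every divisor $D$, for example on the K3 cover of a very general Enriques surface.
Let $\cS$ be Bridgeland's component of the space of stability conditions, modulo
$\widetilde{\operatorname{GL}}{}_2^+(\R)$, and let $\m_E:\cS \to \R$ be the
normalized mass of $E$. In Theorem \ref{thm:mass} we prove that
\begin{equation}\label{eq:intro1}
\inf_{\sigma \in \cS} \m_E(\sigma)^2 \leq 2\ext^*(E,E)
\quad \text{for every } E \in \D(X),
\end{equation}
together with a logarithmic bound for the distance one has to travel in $\cS$.

There are two applications. Theorem \ref{thm:bounded} says that the indecomposable
objects with $\ext^*(E,E) \leq k$ form a bounded family modulo autoequivalences,
if we exclude the Fourier-Mukai transforms of torsion complexes.
The exclusion is necessary. Theorem \ref{thm:entropy} says that
\begin{equation}\label{eq:intro2}
h_0(\Phi) \geq \ell(\Phi)/\sqrt{2},
\end{equation}
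where $\ell(\Phi)$ is the stable translation length of $\Phi$ for the locally
symmetric metric of $\cS$. The constant is optimal. Unlike the bound by the
spectral radius \cite{Ikeda}, this bound can be positive when $\Phi$ acts
trivially on cohomology. For other recent work on entropy in Picard rank one,
see \cite{NT}.

The inequality \eqref{eq:intro1} is an analogue of a theorem on surfaces
\cite{AGPS}, \cite{AS}: a closed curve with $k$ self-intersections has length
$O(\sqrt{k})$ in a suitable hyperbolic metric. The proof is unrelated.
It starts from an inequality for the gradient of the mass
(Proposition \ref{prop:Mukai}), in the spirit of Mukai's lemma as used in
\cite{HMS} and \cite{IU}.
The idea of simplifying an object by moving the stability condition is due to
Bayer and Bridgeland \cite{BB}, who treated semirigid objects in Picard rank one.
Convexity of the mass and its lower semicontinuous extension to the metric
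completion appear in the work of Fan, Lee and Li \cite{FLL} on contractibility.
Our main task is to decrease the mass at boundary points, where spherical objects
become massless. This is where we use \eqref{eq:star}. We have not been able to
remove this assumption.

\section{Stability conditions on an abelian or K3 surface}

\subsection{Notation.}
We write $\D(X)$ for the bounded derived category and $\Lambda$ for the algebraic
Mukai lattice. Thus $\chi(E,F)=-\langle v(E),v(F) \rangle$, and $\Lambda$ has two
positive directions. Let $\Delta \subset \Lambda$ be the set of vectors of square
$-2$ if $X$ is a K3 surface, and $\Delta:=\emptyset$ if $X$ is abelian. We set
$$
\e(\theta):=\exp(\pi\sqrt{-1}\,\theta),\qquad
(u,u'):=\Re \langle u,\overline{u'} \rangle \quad (u,u' \in \Lambda_\C).
$$

Let $\DD$ be the space of positive definite planes $P \subset \Lambda_\R$, with the
Riemannian metric given by the Hilbert-Schmidt norm on $\Hom(P,P^\perp)$.
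If $v_P$ is the orthogonal projection of $v$ to $P$, then
$\|v\|_P^2:=2\langle v_P^2 \rangle-\langle v^2 \rangle$ defines a norm, and
$|\langle v,v' \rangle| \leq \|v\|_P \|v'\|_P$.

Let $\Stab^\dagger(X)$ be the component of the space of stability conditions
constructed in \cite{Br}, and $\Aut^\dagger$ the group of autoequivalences
preserving it. For $\sigma=(Z,\cP) \in \Stab^\dagger(X)$ we write
$Z=\langle \Omega,\;\; \rangle$. Then $\Re\Omega$ and $\Im\Omega$ span a plane
$P \in \DD$. We call $\Omega$ and $\sigma$ \emph{normalized} if these two vectors are
orthonormal. The \emph{stable factors} of $E$ are the Jordan-H\"older factors of its
Harder-Narasimhan (HN) factors. If $A_j \in \cP(\phi_j)$ are the HN factors, we set
\begin{equation}
m_\sigma(E):=\sum_j |Z(A_j)|,\qquad
w_\sigma(E):=\sum_j \e(\phi_j) v(A_j) \in \Lambda_\C.
\end{equation}

We shall use the following known results.
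\begin{prop}\label{prop:known}
\begin{enumerate}
\item[(1)]
The map $\sigma \mapsto \Omega$ is a Galois covering of a component of the set of
those $\Omega$ which span a positive plane not orthogonal to any $\delta \in \Delta$.
The deck transformations come from $\Aut^\dagger$ \cite{Br}.
The image of $\Aut^\dagger$ in $\operatorname{O}(\Lambda)$ has finite index
(\cite[Thm. 2.12]{BM} for K3 surfaces, \cite{Or1}, \cite{GLO} for abelian surfaces).
\item[(2)]
If $A$ is stable, then $\langle v(A)^2 \rangle \geq 0$ or $v(A) \in \Delta$.
For generic $\sigma$, every $\delta \in \Delta$ is the Mukai vector of a semistable
object \cite[Thm. 2.15]{BM}.
\item[(3)]
Let $\sigma$ be generic and $f$ a primitive isotropic vector with $Z(f) \in \R_{<0}$.
There is an equivalence of $\D(X)$ with the derived category of a twisted surface
which identifies the stable objects of class $f$ and phase $1$ with the skyscraper
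sheaves \cite{MYY}, \cite{BM2}. Under this equivalence, $A \in \cP((0,1])$ has
cohomology sheaves only in degrees $-1$ and $0$, the sheaf $\mathcal{H}^{-1}(A)$ is
torsion free, and $\mathcal{H}^{-1}(A)[1]$ is a subobject of $A$ in $\cP((0,1])$.
A stable object of phase $1$ is a skyscraper sheaf or a shifted vector bundle
\cite[Lem. 10.1]{Br}, \cite{HMS}.
\item[(4)]
$m_\sigma$ is subadditive on exact triangles \cite{Ikeda}, \cite{HLR}.
\item[(5)]
The $\sigma$-semistable objects of given class and phase form a bounded family
\cite{Toda}. Hence $\ext^*(E,F)$ is bounded in terms of $\sigma$, $m_\sigma(E)$ and
$m_\sigma(F)$.
\end{enumerate}
\end{prop}

By (1), $\cS:=\Stab^\dagger(X)/\widetilde{\operatorname{GL}}{}_2^+(\R)$ is a covering
of $\DD \setminus \bigcup_{\delta \in \Delta}\delta^\perp$. We pull back the
Riemannian metric, and denote the distance by $d$ and the metric completion by
$\overline{\cS}$. Let $\m_E:\cS \to \R$ be the mass of $E$ at a normalized
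representative. For an arbitrary representative, with $g$ the Gram matrix of
$\Re\Omega,\Im\Omega$ and $\C=\R^2$, we have
\begin{equation}\label{eq:normalize}
\m_E(\sigma)=\sum_j |g^{-1/2}Z(A_j)|.
\end{equation}
We extend $\m_E$ to a lower semicontinuous function on $\overline{\cS}$ by
$\m_E(p):=\liminf_{\sigma \to p}\m_E(\sigma)$.

\subsection{Variation of the mass}

\begin{lem}\label{lem:local}
\begin{enumerate}
\item[(1)]
If $\sigma'$ is close to $\sigma$, the HN filtration of $E$ for $\sigma'$ is obtained
by filtering each $A_j$ by subobjects in $\cP(\phi_j)$.
\item[(2)]
$m_\sigma(E)$ is a locally convex $C^1$-function of $\Omega$. Its differential is
$z \mapsto (z,w_\sigma(E))$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $E \in \cP(\phi)$. The $\sigma'$-HN factors $B$ of $E$ have bounded
$\sigma$-mass. By the support property, the classes of their $\sigma$-HN factors lie in
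a finite set. The phases of these factors tend to $\phi$ as $\sigma' \to \sigma$, so
they are eventually equal to $\phi$. This proves (1).

For such $B$ we have $|Z'(B)|=\Re(\e(-\phi)Z'(B))+O(\|Z'-Z\|^2)$. This gives the
differential, which is continuous by (1). We also have
$$
m_{\sigma'}(E)=\pi\int_{\phi-1/2}^{\phi+1/2}
\max_{F \subset E} \Im(\e(-\theta)Z'(F))\,d\theta-\Im(\e(-\phi)Z'(E)),
$$
where $F$ runs over the subobjects in $\cP(\phi)$. Indeed the maximum is attained by
the part of the $\sigma'$-HN filtration of phase $>\theta$, and the formula can be
checked on each factor. The right hand side is convex in $Z'$.
\end{proof}

\subsection{Charts}\label{subsect:chart}
Let $P_0 \in \DD$ be spanned by a normalized $\Omega_0$, oriented as in Proposition
\ref{prop:known} (1), and put $\|\;\;\|=\|\;\;\|_{P_0}$. Since $P_0^\perp$ is negative
definite, \eqref{eq:star} gives
$$
\Delta \cap P_0^\perp=\{\pm\delta_1,\dots,\pm\delta_n\},\qquad
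\langle \delta_i,\delta_j \rangle=0 \quad (i \ne j).
$$
Here $n=0$ is allowed. Let $W \subset \Lambda_\C$ be the orthogonal complement of the
$\delta_i$. For a small $r_0>0$, we set
\begin{gather*}
U:=\{(x,r,\psi) \in W \times (0,r_0]^n \times \R^n \mid \|x\| \leq r_0\},\\
\Omega(x,r,\psi):=\Omega_0+x-\frac{1}{2}\sum_i r_i \e(\psi_i)\delta_i.
\end{gather*}
Then $\langle \Omega,\delta_i \rangle=r_i\e(\psi_i)$.

We call $v \in \Lambda \setminus \{0\}$ \emph{heavy} if $\langle v^2 \rangle \geq 0$ or
$v \in \Delta \setminus P_0^\perp$. A heavy vector satisfies
$\langle \Omega_0,v \rangle \ne 0$ and
$\|v\|^2 \leq 2|\langle \Omega_0,v \rangle|^2+2$. Hence we can choose $c>r_0>0$ so that
\begin{equation}\label{eq:heavy}
|\langle \Omega,v \rangle| \geq c\max\{1,\|v\|\},\qquad
|\langle \Omega'-\Omega'',v \rangle| \leq \frac{1}{2}|\langle \Omega,v \rangle|
\end{equation}
for all heavy $v$ and all $\Omega,\Omega',\Omega'' \in \Omega(U)$.

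As $U$ is convex, $\Omega$ lifts to a map $U \to \Stab^\dagger(X)$. We call such a lift
a \emph{chart}, and regard the points of $U$ as stability conditions.
A \emph{segment} is a line segment in $U$ on which $\psi$ is constant. We set
$$
U_L:=\{(x,r,\psi) \in U \mid r_i \leq r_0/2,\ |\psi_i| \leq L \text{ for all } i\}.
$$
Two points of $U_L$ with $(x,r)=O(t)$ are joined in $U_L$ by a path whose image under
$\Omega$ has length $O(t)$. Hence all segments on which $(x,r) \to 0$ have the same
limit in $\overline{\cS}$, the \emph{center} of the chart. In particular the image of
$U$ in $\cS$ has finite diameter.

Every $p \in \overline{\cS}$ is the center of a chart. To see this, let $P_0$ be its
image in $\DD$. The points of $\cS$ near $p$ lie in one component of the inverse image
of a small ball around $P_0$. Using a local section $P \mapsto \Omega$ through
$\Omega_0$, we represent all of them in one chart, with $(x,r) \to 0$ as they approach
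$p$.

\begin{lem}\label{lem:light}
For each chart there are spherical objects $S_1,\dots,S_n$ such that
$v(S_i)=\delta_i$ and $S_i$ is stable of phase $\psi_i$ on all of $U$.
We have $\Ext^*(S_i,S_j)=0$ for $i \ne j$. At any point of $U$, a stable object either
has a heavy Mukai vector or is a shift of some $S_i$.
\end{lem}

\begin{proof}
A semistable object of class $\delta_i$ has mass $r_i<c$. So its stable factors have
classes $\pm\delta_j$, and opposite classes cannot both occur. Hence it is stable.
Such an object $S_i$ exists at a generic point. It is stable everywhere on $U$, since
stability is open and semistability is closed. After an even shift its phase is
$\psi_i$. Letting $\psi_i-\psi_j \to \infty$, we get $\Ext^*(S_i,S_j)=0$.
Finally, a stable object $S$ of class $\delta_i$ and phase $\psi_i$ has $\chi(S,S_i)=2$,
so $S \cong S_i$.
\end{proof}

We call these two kinds of stable objects \emph{heavy} and \emph{light}. An object of a
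heart $\cP((\theta,\theta+1])$ with only light stable factors is their direct sum.

\begin{lem}\label{lem:limit}
Fix a chart with center $p$, and an object $E$.
\begin{enumerate}
\item[(1)]
If $\sigma$ and $\sigma'$ are joined by a segment and $A$ is $\sigma$-semistable, then
$m_{\sigma'}(A) \leq 2|Z'(A)|$.
\item[(2)]
The number and the classes of the stable factors of $E$ are bounded on $U_L$.
\item[(3)]
$\m_E(p) \leq 2m_\sigma(E)$ for $\sigma \in U$, and $m_\sigma(E) \to \m_E(p)$ as
$(x,r) \to 0$ in $U_L$.
\item[(4)]
There is a number $\phi_*$, independent of $L$, such that the heavy stable factors of
$E$ have phases in $[-\phi_*,\phi_*]$ at all points of $U_L$ with $(x,r)$ small enough.
\end{enumerate}
\end{lem}

\begin{proof}
Parametrize a segment by $s \in [0,1]$. Light objects keep their phases. By
\eqref{eq:heavy}, $|\frac{d}{ds}\log Z(v)| \leq 1/2$ for heavy $v$. By Lemma
\ref{lem:local} (1), the extreme phases of $A$ move by at most $1/(2\pi)$. This gives (1).

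If no $r_i$ decreases along the segment, then in the same way
\begin{equation}\label{eq:outward}
\frac{d}{ds}m_\sigma(E) \geq -\epsilon\, m_\sigma(E),
\end{equation}
where $\epsilon \leq 1/2$, and $\epsilon$ tends to $0$ with the length of the segment.
Comparing with the compact set $\{(0,r_0,\dots,r_0,\psi) \mid |\psi_i| \leq L\}$, we see
that $m_\sigma(E)$ is bounded for $|\psi_i| \leq L$. This bounds the heavy factors.
By convexity, $\partial m_\sigma(E)/\partial r_i$ is bounded above on $U_L$. This
derivative is the number of stable factors which are shifts of $S_i$, plus a bounded
contribution of the heavy factors. Thus (2) holds.

By (2), $w_\sigma(E)$ is bounded on $U_L$, so $m_\sigma(E)$ is Lipschitz in $\Omega$
along paths in $U_L$. Hence it has a limit $m_0$ as $(x,r) \to 0$, which does not depend
on $L$. By \eqref{eq:outward}, $m_0 \leq e^\epsilon m_\sigma(E)$ on $U$, with
$\epsilon \to 0$ as $(x,r) \to 0$. Therefore $m_0=\m_E(p)$, and (3) follows.

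An HN factor with a heavy stable factor has mass at least $c$, and its class is bounded
on $U_L$. The other HN factors are sums of light objects. By Lemma \ref{lem:local} (1),
the largest and smallest phases of the heavy stable factors are then also Lipschitz in
$\Omega$ along paths in $U_L$. So they have limits independent of $L$, which gives (4).
\end{proof}

\begin{lem}\label{lem:injective}
Let $\eta \in (0,1)$ and $N>0$. The following holds at all points of $U$ with $r$ small
enough. If $A,A' \in \cP([\phi,\phi+1-\eta])$ and $\dim\Hom(A,S_i[q]) \leq N$ for all
$i,q$, then the composition map
$$
\bigoplus_{i,q}\Hom(S_i[q],A') \otimes \Hom(A,S_i[q]) \to \Hom(A,A')
$$
is injective.
\end{lem}

\begin{proof}
Only the shifts with phase in $[\phi,\phi+1-\eta]$ contribute. Let $T$ be the sum of the
objects $S_i[q] \otimes \Hom(A,S_i[q])^\vee$ over these shifts. Put $\theta=\phi-\eta/2$,
and let $I$ be the image of the canonical map $A \to T$ in $\cP((\theta,\theta+1])$. Then
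$I \in \cP([\phi,\phi+1-\eta])$, so
$$
m_\sigma(I)\sin(\pi\eta/2) \leq \Im(\e(-\theta)Z(I)) \leq m_\sigma(T) \leq N\sum_i r_i.
$$
For small $r$ we get $m_\sigma(I)<c$. Thus $I$ is a sum of light objects, and hence a
direct summand of $T$. By the definition of the canonical map, $I=T$. Therefore
$\Hom(T,A') \to \Hom(A,A')$ is injective.
\end{proof}

\section{Estimate of the mass}\label{sect:estimate}

In this section we fix $E \ne 0$, and write $k:=\ext^*(E,E)$ and $w:=w_\sigma(E)$.

\begin{thm}\label{thm:mass}
For any $\sigma \in \cS$ and $\epsilon>0$, there is $\sigma' \in \cS$ such that
$$
\m_E(\sigma') \leq \sqrt{2k}+\epsilon,\qquad
d(\sigma,\sigma') \leq \sqrt{2}\,\log\max\{1,\m_E(\sigma)\}+\epsilon.
$$
\end{thm}

The proof is completed in \ref{subsect:descent}. For an abelian surface all charts have
$n=0$, and \ref{subsect:correction} may be skipped by putting $u=w$.

\subsection{An inequality of Mukai type}
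For $A \in \cP(\phi)$ and $A' \in \cP(\phi')$, we give $\Ext^q(A,A')$ the \emph{weight}
$q+\phi'-\phi$. By semistability and Serre duality, all weights which occur lie in $[0,2]$.

We use a minimal $A_\infty$-model of $\D(X)$ and its twisted complexes \cite{Keller}.
The operation with $l$ inputs has weight $2-l$. Every object is a twisted complex of its
HN factors. The twisting element lies in $\bigoplus_{\phi_j<\phi_{j'}}\Ext^1(A_j,A_{j'})$,
so it has weights $>1$. Thus if $B_{j'}$ are the HN factors of $F$, then $\Ext^*(F,E)$ is
the cohomology of a complex
$$
V=V(F,E)=\bigoplus_{j,j'}\Ext^*(B_{j'},A_j)=\bigoplus_{0 \leq \lambda \leq 2}V^\lambda,
\qquad \partial V^\lambda \subset V^{>\lambda+1},
$$
where $V^\lambda$ is the part of weight $\lambda$. The composition of twisted complexes
satisfies the Leibniz rule, and equals the Yoneda product plus terms of higher weight.

Let $s \in (0,1)$ be such that $s$ and $s+1$ are not weights. The components of
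$\partial$ give a complex
\begin{equation}\label{eq:three}
V^{<s} \to V^{(s,s+1)} \to V^{>s+1},
\end{equation}
whose cohomology groups we denote by $H_s^0(V),H_s^1(V),H_s^2(V)$.

\begin{prop}\label{prop:Mukai}
For any $\sigma \in \Stab^\dagger(X)$,
$$
(w,w)+\pi\int_0^1 \sin(\pi s)\dim H_s^0(V(E,E))\,ds \leq k.
$$
In particular $(w,w) \leq k$.
\end{prop}

\begin{proof}
Put $V=V(E,E)$. The differential maps $H_s^0(V) \oplus V^{>s}$ into $V^{>s+1}$. Hence
$\rk\partial \leq \dim V^{<s}-\dim H_s^0(V)+\dim V^{>s+1}$. Since $k=\dim V-2\rk\partial$,
$$
k \geq \dim V^{(s,s+1)}-\dim V^{<s}-\dim V^{>s+1}+2\dim H_s^0(V).
$$
We integrate against the probability measure $\frac{\pi}{2}\sin(\pi s)\,ds$. In the first
three terms, a basis vector of weight $\lambda$ contributes $-\cos\pi\lambda$. The sum of
these contributions is
$$
-\sum_{j,j'}\cos\pi(\phi_j-\phi_{j'})\,\chi(A_{j'},A_j)=(w,w).
$$
This proves the claim.
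\end{proof}

\begin{rem}
Proposition \ref{prop:Mukai} does not use \eqref{eq:star}. It says that moving $\Omega$ in
the direction $w$ increases $m_\sigma(E)$ at a rate at most $k$. We shall see that the
normalization decreases the mass at a rate at least $m_\sigma(E)^2/2$. On a K3 surface
this motion may run into the boundary, so the direction has to be corrected.
\end{rem}

\subsection{Correction of the direction}\label{subsect:correction}
Fix a chart and $\sigma \in U$. Let $S=S_i$ and $\psi=\psi_i$. For $\theta \in (0,1)$,
let $H^q(E)$ be the cohomology objects for the heart $\cP((\psi+\theta-1,\psi+\theta])$,
which contains $S$. We set
$$
M_\theta:=\bigoplus_q H^q(E),\qquad a_l(\theta):=\dim\Ext^l(S,M_\theta)\quad(l=0,1,2).
$$
We ignore the finitely many $\theta$ for which $\psi+\theta$ is congruent modulo $\Z$ to a
phase of $E$. For $V(S,E)$ and $s=\theta$, the complex \eqref{eq:three} keeps exactly
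those components of $\partial$ which stay within one $H^q(E)$. The same holds for
$V(E,S)$ and $s=1-\theta$. By Serre duality,
\begin{equation}\label{eq:a}
a_l(\theta)=\dim H_\theta^l(V(S,E)),\qquad a_2(\theta)=\dim H_{1-\theta}^0(V(E,S)).
\end{equation}

By the normal form of filtered complexes \cite{Ba}, each complex $V$ has a basis
consisting of pairs $y,\partial y$ and of unpaired cycles, whose components of lowest
weight also form a basis. We take it homogeneous for the cohomological degree.
Let $\lambda(y)$ be the lowest weight in $y$. Put
$l(y):=\lambda(\partial y)-\lambda(y)-1>0$, with $l(y):=\infty$ if $\partial y=0$. Then
\begin{equation}\label{eq:bars}
\dim H_s^0(V)=\#\{y \mid \lambda(y)<s<\lambda(y)+l(y)\}.
\end{equation}
A pair contributes equally to $H^0_s$ and $H^2_s$, and nothing to $H^1_s$.
Let $b_0(\theta),b_1(\theta),b_2(\theta)$ be the numbers of unpaired cycles of $V(S,E)$
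with $\lambda(y)$ in $[0,\theta)$, $(\theta,\theta+1)$, $(\theta+1,2]$ respectively. Then
\begin{equation}\label{eq:b}
a_1=b_1,\qquad a_0-a_2=b_0-b_2,\qquad b_0+b_1+b_2=\beta:=\ext^*(S,E).
\end{equation}
Moreover $b_0$ is non-decreasing, $b_2$ is non-increasing, and
$b_0(\theta)+b_2(\theta') \leq \beta$ for all $\theta,\theta'$.

On $U_L$ the number $a_0-a_1+a_2=\chi(S,M_\theta)$ is bounded, by Lemma \ref{lem:limit}
(2). As $a_1 \leq \beta$, all $a_l$ are bounded. The phases of $E$ cut $(0,1)$ into a
bounded number of intervals, and every pair contributes to $a_0$ on one of them. Hence
$\dim V(S,E)=\dim V(E,S)$ is bounded on $U_L$.

\begin{defn}
We put $\omega(\theta):=\frac{\pi}{2}\e(\theta-\frac{1}{2})$. Using the functions $a_l$
attached to $S_i$, we set
$$
\xi_i:=\int_0^1\min\{a_0,a_2\}\,\omega\,d\theta,\qquad
\zeta_i:=\int_0^1(a_1-|a_0-a_2|)\,\omega\,d\theta,
$$
and
$$
u=u(\sigma):=w-\sum_i \e(\psi_i)\xi_i\delta_i.
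$$
\end{defn}

Integrating the Euler characteristic of \eqref{eq:three}, we get
$$
\int_0^1(a_0-a_1+a_2)\,\omega\,d\theta
=\sum_\lambda \e(\lambda)\dim V(S_i,E)^\lambda=-\e(-\psi_i)\langle w,\delta_i \rangle.
$$
Therefore
\begin{equation}\label{eq:u}
\langle u,\delta_i \rangle=\e(\psi_i)\zeta_i.
\end{equation}

\begin{prop}\label{prop:corrected}
As $(x,r) \to 0$ in $U_L$, we have $2(u,w) \leq k+(u,u)+o(1)$.
\end{prop}

\begin{proof}
We have $2(u,w)-(u,u)=(w,w)+2\sum_i|\xi_i|^2$. By Proposition \ref{prop:Mukai}, it is
enough to prove that
\begin{equation}\label{eq:slack}
J:=\pi\int_0^1\sin(\pi s)\dim H_s^0(V(E,E))\,ds \geq 2\sum_i|\xi_i|^2-o(1).
\end{equation}

(I). Let $y \in V(S_i,E)$ and $y' \in V(E,S_i)$ be basis vectors. Put
$\lambda=\lambda(y)+\lambda(y')$ and $l=\min\{l(y),l(y')\}$. By the Leibniz rule, the
composite $yy'$ defines an element of $H_s^0(V(E,E))$ for $\lambda<s<\lambda+l$.
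Fix $\eta>0$ and let $r$ be small. Apply Lemma \ref{lem:injective} to the shifts of the
HN factors of $E$. It shows that the components of weight $\lambda$ of the composites
with $\lambda \leq 1-\eta$ are linearly independent.

Let $f(s):=\sin\pi s$ for $s \leq 1$ and $f(s):=0$ for $s \geq 1$. The number of triples
$(i,y,y')$ is bounded, so the range $s>1-\eta$ causes an error $O(\eta)$. Since $\eta$ is
arbitrary,
\begin{equation}\label{eq:J}
J \geq \sum_{i,y,y'}\pi\int_0^{l}f(\lambda+t)\,dt-o(1).
\end{equation}

(II). For functions $a,b$ on $(0,1)$, we set
$$
Q(a,b):=\pi^2\iint_{\theta<\theta'}a(\theta)b(\theta')\cos\pi(\theta'-\theta)\,d\theta\,d\theta'.
$$
By \eqref{eq:a} and \eqref{eq:bars}, $Q(a_0,a_2)$ is a sum over the pairs $(y,y')$.
Substitute $\theta=\lambda(y)+t$ and $\theta'=1-\lambda(y')-t'$. The term of $(y,y')$ becomes
$$
-\pi\int_0^{l(y)}\!\!\int_0^{l(y')}f'(\lambda+t+t')\,dt'\,dt
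\leq \pi\int_0^l f(\lambda+t)\,dt.
$$
Here we integrated first over the longer interval, and used $f \geq 0$. Thus the sum over
$y,y'$ in \eqref{eq:J} is at least $Q(a_0,a_2)$ for each $i$.

(III). Put $a=\min\{a_0,a_2\}$, and write $a_0=a+a^+$ and $a_2=a+a^-$. By \eqref{eq:b},
$a_0-a_2$ is non-decreasing. Hence $a^+(\theta)a^-(\theta')=0$ for $\theta<\theta'$, and
$Q(a^+,a^-)=0$. Also $a^+$ is a sum of characteristic functions of intervals
$(\theta_0,1)$. Since $\int_{\theta_0}^{\theta'}\cos\pi(\theta'-\theta)\,d\theta \geq 0$
for $\theta' \in (\theta_0,1)$, we get $Q(a^+,a) \geq 0$. Symmetrically $Q(a,a^-) \geq 0$.
Therefore
$$
Q(a_0,a_2) \geq Q(a,a)=\frac{\pi^2}{2}\left|\int_0^1 a(\theta)\e(\theta)\,d\theta\right|^2
=2|\xi_i|^2,
$$
which proves \eqref{eq:slack}.
\end{proof}

We next look for a point at which $u$ is directed away from the center.

\begin{defn}
A point $\sigma \in U$ is \emph{balanced} if for every $i$ we have
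$\zeta_i \in \R_{\geq 0}$, and $a_1 \geq |a_0-a_2|$ on at least one of the intervals
$(0,\frac{1}{2})$, $(\frac{1}{2},1)$.
\end{defn}

\begin{lem}\label{lem:g}
There are continuous functions $g_i:U \to \R$ and a number $L$ with the following
properties.
\begin{enumerate}
\item[(1)]
If all $g_i$ vanish at $\sigma$, then $\sigma$ is balanced.
\item[(2)]
At a point of $U_L$ with $(x,r)$ small enough, $g_i \leq 0$ if $\psi_i=L$, and
$g_i \geq 0$ if $\psi_i=-L$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By \eqref{eq:b}, $\nu:=a_1-|a_0-a_2|=\beta-2\max\{b_0,b_2\}$. Writing
$z_+=\max\{z,0\}$, we define
$$
\tilde\nu(\theta):=
\begin{cases}
(2b_0(\theta+1)-\beta)_+, & -1<\theta<0\\
\nu(\theta)_+, & 0<\theta<1\\
(2b_2(\theta-1)-\beta)_+, & 1<\theta<2.
\end{cases}
$$
Since $\omega(\theta \pm 1)=-\omega(\theta)$, we have $\zeta_i=\int\tilde\nu\,\omega\,d\theta$.
By the properties of $b_0$ and $b_2$, there are three cases.
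\begin{enumerate}
\item[(a)]
$\nu \geq 0$. We put $I=(0,1)$.
\item[(b)]
$2b_0>\beta$ on $(\theta_0,1)$ and $\nu \geq 0$ on $(0,\theta_0)$. We put
$I=(\theta_0-1,\theta_0)$.
\item[(c)]
$2b_2>\beta$ on $(0,\theta_0)$ and $\nu \geq 0$ on $(\theta_0,1)$. We put
$I=(\theta_0,\theta_0+1)$.
\end{enumerate}
In each case $\tilde\nu \geq 0$ vanishes outside the interval $I$ of length $1$. So if
$\tilde\nu \ne 0$, then $\zeta_i \ne 0$, and $\zeta_i=|\zeta_i|\e(\gamma)$ for a unique
$\gamma$ with $\gamma+\frac{1}{2} \in I$. We set $g_i:=|\zeta_i|\gamma$, and $g_i:=0$ if
$\tilde\nu=0$. If $g_i=0$, then either $\nu=0$, or $\gamma=0$ and $\frac{1}{2} \in I$.
In both cases the conditions for $i$ in the definition of a balanced point hold.

For all but finitely many $\theta$, the object $M_\theta$ is constant near a given
$\sigma$. Hence the $a_l$, and so $\tilde\nu$, vary continuously in $L^1$. Where
$\tilde\nu \ne 0$, the number $\gamma$ is continuous modulo $2\Z$, and
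$\gamma+\frac{1}{2}$ is at distance $<1$ from the barycenter of $\tilde\nu$. Thus $\gamma$
is continuous there. As $\gamma$ is bounded, $g_i$ is continuous.

(2) Take $N \geq 0$ such that $\Ext^q(S_i,E)=0$ for all $i$ and $|q|>N$. Put
$L:=\phi_*+N+4$, with $\phi_*$ as in Lemma \ref{lem:limit} (4). In the spectral sequence
$\Ext^l(S,H^q(E)) \Rightarrow \Ext^{l+q}(S,E)$ for $S=S_i$, we have $\Ext^1(S,H^q(E))=0$
for $|q+1|>N$. Moreover
$$
d_2:\Hom(S,H^q(E)) \to \Ext^2(S,H^{q-1}(E))
$$
is an isomorphism for $q>N$ and for $q \leq -N-2$.

Assume that $\psi_i=L$. Then $H^q(E)$ is a sum of light objects for $q \leq N$. For these
$q$, $\Ext^1(S,H^q(E))=0$ and $\dim\Hom(S,H^q(E))=\dim\Ext^2(S,H^q(E))$. Therefore
$$
a_1=0,\qquad a_0-a_2=\dim\Hom(S,H^N(E)) \geq 0.
$$
So $\tilde\nu$ vanishes outside $(-1,0)$, and $g_i \leq 0$.

Assume that $\psi_i=-L$. Then $H^q(E)$ is a sum of light objects for $q \geq -N-2$. In the
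same way, $a_1=0$ and $a_0-a_2=-\dim\Ext^2(S,H^{-N-2}(E)) \leq 0$. So $\tilde\nu$ vanishes
outside $(1,2)$, and $g_i \geq 0$.
\end{proof}

\subsection{Decreasing the mass}\label{subsect:descent}
We keep the chart, and take $L$ as in Lemma \ref{lem:g}. Note that $u$ and $w$ are
continuous and bounded on $U_L$.

\begin{prop}\label{prop:fixed}
Let $0<\eta \leq 1$. For every sufficiently small $t>0$, there is a balanced point
$\sigma=(x,r,\psi) \in U_L$ such that
\begin{equation}\label{eq:fixed}
\Omega=\Omega_0+tz,\qquad z=u(\sigma)-\frac{\eta}{2}\sum_i\e(\psi_i)\delta_i.
\end{equation}
\end{prop}

\begin{proof}
Let $w'$ be the orthogonal projection of $w$ to $W$. Let $R>0$ bound $\|w'\|$ and all
$|\zeta_i|$ on $U_L$. Consider the compact convex set
$$
\{y \in W \mid \|y\| \leq R\} \times [\eta,R+1]^n \times [-L,L]^n.
$$
For a point $(y,s,\psi)$ of this set, we evaluate $w',\zeta_i,g_i$ at
$\sigma=(ty,ts,\psi) \in U_L$. We define a continuous self-map by
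$$
y \mapsto w',\qquad s_i \mapsto |\zeta_i|+\eta,\qquad
\psi_i \mapsto \max\{-L,\min\{L,\psi_i+g_i\}\}.
$$
By Brouwer's theorem it has a fixed point. There all $g_i$ vanish, by Lemma \ref{lem:g}
(2). Thus $\sigma$ is balanced and $s_i=\zeta_i+\eta$. Now \eqref{eq:fixed} follows from
\eqref{eq:u}.
\end{proof}

\begin{prop}\label{prop:slope}
Let $p \in \overline{\cS}$ and $\kappa>0$, and assume that $\kappa^2<\m_E(p)^2/2-k$.
Then there are points $\sigma \in \cS$, with $\sigma \to p$ and
$\m_E(\sigma) \to \m_E(p)$, such that
$$
\m_E(\sigma)<\m_E(p)-\kappa\,d(\sigma,p).
$$
\end{prop}

\begin{proof}
Take a chart with center $p$, and let $\sigma$ be the point in Proposition
\ref{prop:fixed}. Below, $o(1)$ refers to $t \to 0$, and the constants in $O(\;)$ do not
depend on $t$ or $\eta$. The path $\Omega_0+sz$ $(0<s \leq t)$ is a segment from $p$ to
$\sigma$. By Lemma \ref{lem:local} (2), Lemma \ref{lem:limit} (3) and Proposition
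\ref{prop:corrected},
\begin{equation}\label{eq:step1}
m_\sigma(E) \leq \m_E(p)+t(z,w) \leq \m_E(p)+\frac{t}{2}\bigl(k+(u,u)+O(\eta)+o(1)\bigr).
\end{equation}

Regard $\e(\phi_j)$ as a unit column vector in $\R^2$, and put
$$
\Gamma:=\sum_j|Z(A_j)|\,\e(\phi_j)\,{}^t\e(\phi_j).
$$
This is a symmetric $2 \times 2$ matrix of trace $m_\sigma(E)$, so
$\tr\Gamma^2 \geq m_\sigma(E)^2/2$. The matrix of the pairings of
$\Re\Omega_0,\Im\Omega_0$ with $\Re w,\Im w$ is $\Gamma+O(t)$. Since
$\delta_i \in P_0^\perp$, the same holds for $u$ and $z$ in place of $w$. Let $u^\perp$ be
the component of $u$ in $P_0^\perp \otimes \C$. Then
$$
(u,u)=\tr\Gamma^2-\|u^\perp\|^2+O(t),\qquad
d(\sigma,p) \leq t\bigl(\|u^\perp\|+O(\eta)+O(t)\bigr).
$$
The Gram matrix of $\Omega$ is $1+2t\Gamma+O(t^2)$. Hence \eqref{eq:normalize} gives
$$
\m_E(\sigma)=m_\sigma(E)-t\tr\Gamma^2+O(t^2).
$$
Combining this with \eqref{eq:step1}, we obtain
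$$
\m_E(\sigma) \leq \m_E(p)-\frac{t}{2}
\left(\frac{\m_E(p)^2}{2}-k+\|u^\perp\|^2-O(\eta)-o(1)\right).
$$
On the other hand, $\kappa\|u^\perp\| \leq \frac{1}{2}(\kappa^2+\|u^\perp\|^2)$. The claim
follows by taking first $\eta$ and then $t$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mass}]
We set
$$
f(m):=\sqrt{2}\,\operatorname{arccosh}\max\{1,m/\sqrt{2k}\},\qquad F:=f \circ \m_E.
$$
Then $F \geq 0$ is lower semicontinuous on the complete metric space $\overline{\cS}$.
For $m>\sqrt{2k}$, $f$ is concave and $f'(m)=(m^2/2-k)^{-1/2}$. Let $0<\mu<1$. By
Ekeland's variational principle \cite{Ek}, there is $p \in \overline{\cS}$ such that
$$
\mu\,d(\sigma,p) \leq F(\sigma),\qquad
F(p') \geq F(p)-\mu\,d(p,p') \quad \text{for all } p' \in \overline{\cS}.
$$
If $\m_E(p)>\sqrt{2k}$, the second inequality contradicts Proposition \ref{prop:slope}
with $\kappa=\mu/f'(\m_E(p))$. Hence $\m_E(p) \leq \sqrt{2k}$. By Serre duality
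$k \geq 2$, so $f(m) \leq \sqrt{2}\log\max\{1,m\}$. It remains to take $\mu$ close to $1$
and a suitable $\sigma' \in \cS$ close to $p$.
\end{proof}

\begin{rem}
If $E$ is stable for some stability condition, then
$\m_E^2 \geq \langle v(E)^2 \rangle=k-4$ on $\cS$. Thus the order of growth in
\eqref{eq:intro1} cannot be improved.
\end{rem}

\section{Applications}
We fix a normalized $\sigma_0$, and use the same letter for its image in $\cS$.

\subsection{Boundedness modulo autoequivalences}

\begin{defn}
An object $E$ is \emph{degenerate} if there is an equivalence from $\D(X)$ to the derived
category of a twisted surface which sends $E$ to a complex with torsion cohomology sheaves.
\end{defn}

\begin{thm}\label{thm:bounded}
For every $k$ there is a constant $C$ with the following property. If $E$ is not
degenerate and $\ext^*(E,E) \leq k$, then $m_{\sigma_0}(\Phi(E)) \leq C$ for some
$\Phi \in \Aut^\dagger$. For indecomposable $E$, we can choose $\Phi$ so that the objects
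$\Phi(E)$ lie in a bounded family depending only on $k$.
\end{thm}

Theorem \ref{thm:mass} gives a point of $\cS$ at which $E$ has bounded mass. This point
may be near a cusp or near the boundary. We treat these two possibilities in turn.

\begin{lem}\label{lem:cusp}
Let $\sigma$ be normalized and $m_\sigma(E)<m$. If there is a primitive isotropic
$f \in \Lambda$ with $2|Z(f)|\sqrt{m^2+1}<1$, then $E$ is degenerate.
\end{lem}

\begin{proof}
We may assume that $\sigma$ is generic and $Z(f)=-\epsilon<0$. For $t \geq 0$, put
$\Omega_t:=\Omega-tf$. Its Gram matrix is $\operatorname{diag}(1+2t\epsilon,1)$. So it
spans a positive plane $P_t$, and $\langle v_{P_t}^2 \rangle \leq |Z_t(v)|^2$ for all $v$.
If $v \in \Lambda$ satisfies $\langle v^2 \rangle \geq -2$ and $|Z_t(v)| \leq m$, then
$$
|\langle f,v \rangle| \leq \|f\|_{P_t}\|v\|_{P_t} \leq 2\epsilon\sqrt{m^2+1}<1.
$$
Hence $\langle f,v \rangle=0$ and $Z_t(v)=Z(v)$. In particular $Z_t$ does not vanish on
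$\Delta$, and $\Omega_t$ lifts to a path $\sigma_t$. Since $\Im Z_t$ is constant, so is the
heart $\cP_t((0,1])$ (see \cite{Bayer}).

Let $A$ be a stable factor of $E$, shifted into this heart. As long as
$m_{\sigma_t}(A)<m$, all stable factors of $A$ are orthogonal to $f$. Then the derivative
of $m_{\sigma_t}(A)$ is $0$ by Lemma \ref{lem:local}. Thus $m_{\sigma_t}(A)=|Z_t(A)|$, and
$A$ is $\sigma_t$-semistable of constant phase for all $t$.

We now apply Proposition \ref{prop:known} (3). On the twisted surface $A$ has rank $0$.
If its phase is $1$, it is a skyscraper sheaf. If its phase is less than $1$, then
$\mathcal{H}^{-1}(A)=0$, since otherwise the phase of the subobject
$\mathcal{H}^{-1}(A)[1]$ tends to $1$ as $t \to \infty$. In both cases $A$ is a torsion
sheaf.
\end{proof}

\begin{prop}\label{prop:compact}
Let $K \subset \DD$ be compact, and $k,m>0$. There is a constant $C$ with the following
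property. If $\sigma \in \cS$ lies over $K$, $\m_E(\sigma) \leq m$ and
$\ext^*(E,E) \leq k$, then there is $\Psi \in \Aut^\dagger$ such that
$m_{\sigma_0}(\Psi(E)) \leq C$ and $d(\Psi\sigma,\sigma_0) \leq C$.
\end{prop}

\begin{proof}
In this proof, ``bounded'' and $O(1)$ mean bounded independently of $E$ and $\sigma$.

(I). After a deck transformation, $\sigma$ comes from one of finitely many charts. By
Lemma \ref{lem:limit} (3) and Proposition \ref{prop:fixed}, this chart has balanced points
$\sigma'=(x,r,\psi) \in U_L$, with $(x,r)$ as small as we like, at which $m_{\sigma'}(E)$
is bounded. From now on stable factors are taken at $\sigma'$. The number and the classes
of the heavy ones are bounded.

Put $\sigma''=(0,r_0,\dots,r_0,\psi)$. Take a deck transformation $\Psi$ which moves
$\sigma''$ into the compact set $\{(0,r_0,\dots,r_0)\} \times [0,2]^n$. Since charts have
finite diameter, $d(\Psi\sigma,\sigma_0)$ is bounded. If $A$ is a stable factor of $E$ or
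one of the $S_j$, then $m_{\sigma''}(A)$ is bounded by Lemma \ref{lem:limit} (1). Hence
$m_{\sigma_0}(\Psi(A))$ is bounded. By Proposition \ref{prop:known} (5),
$\ext^*(A,A')$ is bounded for any two such objects. By subadditivity of the mass, it
remains to bound the number $k_i$ of stable factors which are shifts of $S=S_i$.

(II). The phases of $E$ take a bounded number of values modulo $\Z$. Since $\sigma'$ is
balanced, we can choose $\theta$ with $a_1(\theta) \geq |a_0(\theta)-a_2(\theta)|$ such
that the distance from $\psi_i+\theta$ to these values is bounded below. Put
$M=M_\theta$, and shift all $S_j$ into the same heart.

For $F$ in this heart, let $n_j(F)$ be the rank of the pairing
$\Hom(F,S_j) \times \Hom(S_j,F) \to \C$. It is the multiplicity of $S_j$ as a direct
summand of $F$. For an exact sequence $0 \to F' \to F \to F'' \to 0$, we have
$$
n_j(F) \geq n_j(F')+n_j(F'')-\dim\Ext^1(F'',S_j)-\dim\Ext^1(S_j,F'),
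$$
by extending maps $F' \to S_j$ and lifting maps $S_j \to F''$. Now $M$ has a filtration of
bounded length whose quotients are heavy stable objects or sums of light objects. Only
the former contribute to the groups $\Ext^1$ above. Hence $n_j(M) \geq k_j-O(1)$. Thus
$$
M=M' \oplus \bigoplus_j S_j^{\oplus n_j(M)},
$$
where $M'$ has a bounded number of stable factors.

Let $I_j \subset \End(M)$ be the image of $\Hom(S_j,M) \otimes \Hom(M,S_j)$. By Lemma
\ref{lem:injective}, we may assume that $I_j$ is isomorphic to this tensor product. The
codimension of $\sum_j I_j$ is at most $\dim\End(M')$, which is bounded.

(III). We use the spectral sequence from $\Ext^l(H^q(E),H^{q'}(E))$ to $\Ext^*(E,E)$
(cf. \cite[Sect. 3]{IU}). Its only differential is $d_2:\End(M) \to \Ext^2(M,M)$. Up to a
sign on each component, $d_2$ is the commutator with a class $\tau \in \Ext^2(M,M)$, the
alternating sum of the classes in $\Ext^2(H^q(E),H^{q-1}(E))$ defined by $E$. Therefore
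\begin{equation}\label{eq:ss}
k \geq \dim\Ext^1(M,M)+\dim\{f \in \End(M) \mid \tau f=f\tau\}.
\end{equation}
If $a_1(\theta)>0$, then $n_i(M) \leq \dim\Ext^1(M,M) \leq k$, and $k_i$ is bounded.

Assume that $a_1(\theta)=0$. Then $a:=a_0(\theta)=a_2(\theta)$. Let $B$ and $T$ be the
$a \times a$ matrices of the pairings $(y',y) \mapsto y'y$ and
$(y',y) \mapsto \tr(y'\tau y)$ on $\Hom(M,S) \times \Hom(S,M)$. Identifying $I_i$ with the
space of $a \times a$ matrices, we have
$$
\tr((\tau f-f\tau)f')=\tr((TfB-BfT)f'),\qquad f,f' \in I_i.
$$
The solutions of $TfB=BfT$ form a space of dimension at least $a$. Indeed, for invertible
$B$ the equation says that $Bf$ commutes with $TB^{-1}$, and the general case follows by
semicontinuity. For a solution $f$, the class
$\tau f-f\tau \in \Ext^2(M,M)=\End(M)^\vee$ vanishes on $I_i$. It also vanishes on $I_j$
for $j \ne i$, since $\Ext^*(S_i,S_j)=0$. So it lies in a subspace of bounded dimension.
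By \eqref{eq:ss}, $k \geq a-O(1) \geq n_i(M)-O(1)$. Hence $k_i$ is bounded in this case too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bounded}]
By Theorem \ref{thm:mass}, there is $\sigma \in \cS$ with $\m_E(\sigma)<\sqrt{2k}+1$. Let
$P$ be its image in $\DD$. By Lemma \ref{lem:cusp}, $\|f\|_P$ is bounded below in terms of
$k$ for all isotropic $f \in \Lambda \setminus \{0\}$. For the non-isotropic $v \in \Lambda$
we have $\|v\|_P^2 \geq |\langle v^2 \rangle| \geq 2$. By Mahler's compactness criterion,
$P$ lies in a compact set modulo $\operatorname{O}(\Lambda)$, and hence modulo
$\Aut^\dagger$. The first claim now follows from Proposition \ref{prop:compact}.

If two consecutive phases of an object differ by more than $1$, then the object splits, by
Serre duality. So if $E$ is indecomposable, a shift of $\Phi(E)$ has a bounded number of HN
factors, with bounded classes and bounded phases. The second claim follows from
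Proposition \ref{prop:known} (5).
\end{proof}

A complex $E$ is \emph{simple} if $\Hom(E,E)=\C$ and $\Ext^{<0}(E,E)=0$. Then
$\ext^*(E,E)=\langle v(E)^2 \rangle+4$, so we get the following.

\begin{cor}
Up to autoequivalences, the non-degenerate simple complexes with a given value of
$\langle v(E)^2 \rangle$ form a bounded family.
\end{cor}

\subsection{A lower bound for the entropy}
For $\Phi \in \Aut^\dagger$, we set
$$
\ell(\Phi):=\lim_{q \to \infty}\frac{1}{q}\,d(\sigma_0,\Phi^q\sigma_0).
$$

\begin{thm}\label{thm:entropy}
$h_0(\Phi) \geq \ell(\Phi)/\sqrt{2}$ for every $\Phi \in \Aut^\dagger$.
\end{thm}

\begin{proof}
Take a split generator $G$ which is a sum of line bundles \cite{Or2}. Adding summands, we
may assume that their Mukai vectors span $\Lambda_\R$, and that one summand receives
non-zero maps from all the others. Put $k=\ext^*(G,G)$ and
$$
\Sigma:=\{\sigma \in \cS \mid \m_G(\sigma) \leq \sqrt{2k}+1\}.
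$$

We first show that $\Sigma$ is bounded. For $\sigma \in \Sigma$ lying over $P$, the numbers
$\langle v_P^2 \rangle$ are bounded for a spanning set of vectors $v$. So the image of
$\Sigma$ in $\DD$ is relatively compact. If $X$ is abelian, then $\cS=\DD$ and we are done.

Let $X$ be a K3 surface. By Proposition \ref{prop:compact}, it is enough to show that there
are only finitely many $\Psi$ with $m_{\sigma_0}(\Psi(G)) \leq C$, up to shift. The summands
of $\Psi(G)$ are indecomposable and are connected by non-zero maps. As in the proof of
Theorem \ref{thm:bounded}, $\Psi(G)$ lies in a bounded family after a shift. Let
$\mathbf{E}$ be the kernel of $\Psi$. The groups
$$
\Ext^q(G^\vee \boxtimes G,\mathbf{E})=\Ext^q(G,\Psi(G))
$$
have bounded dimensions and vanish outside a bounded range of $q$. By
\cite[Prop. 3.20]{TV}, these kernels lie in a stack of finite type. They are rigid, since
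$\Ext^1(\mathbf{E},\mathbf{E})=H^1(\mathcal{O}_X) \oplus H^0(T_X)=0$. Hence they are finite
in number, and $\Sigma$ is bounded.

Now we apply Theorem \ref{thm:mass} to $\Phi^q(G)$ and $\sigma_0$, with $\epsilon=1$. The
resulting point lies in $\Phi^q\Sigma$. Therefore
$$
d(\sigma_0,\Phi^q\sigma_0) \leq \sqrt{2}\,\log\max\{1,m_{\sigma_0}(\Phi^q(G))\}+O(1).
$$
By subadditivity, $m_{\sigma_0}(\Phi^q(G))$ is at most $m_{\sigma_0}(G)$ times the
complexity of $\Phi^q(G)$ relative to $G$. By definition \cite{DHKK}, $h_0(\Phi)$ is the
exponential growth rate of this complexity. The theorem follows.
\end{proof}

\section{Examples}

Degenerate objects have to be excluded in Theorem \ref{thm:bounded}. Let $H$ be very ample,
and let $C,C' \in |H|$ be smooth curves meeting transversally. Put
$$
E_q:=\mathcal{O}_C(qH) \oplus \mathcal{O}_{C'}(-qH).
$$
Then $\ext^*(E_q,E_q)=4(H^2)+8$ does not depend on $q$. The Mukai vectors of the two
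summands differ by $2q(H^2)$ times the class of a point. Hence there is $c>0$ such that
$m_{\sigma_0}(\Phi(E_q)) \geq cq$ for all $q>0$ and all autoequivalences $\Phi$.

The constant in Theorem \ref{thm:entropy} is optimal. Let $X$ be a product of two
non-isogenous elliptic curves. Let $\Phi$ be induced by an autoequivalence of the first
factor with spectral radius $\alpha>1$. The eigenvalues of $\Phi$ on $\Lambda$ have absolute
values $\alpha,\alpha,\alpha^{-1},\alpha^{-1}$, so $\ell(\Phi)=\sqrt{2}\log\alpha$. By
\cite{Y}, $h_0(\Phi)=\log\alpha$.

Finally let $X$ be a K3 surface of Picard rank one. Then $\DD$ is the hyperbolic plane, and
$\cS$ is the universal covering of the complement of a discrete set \cite{BB}. Let $\Phi$ be
a deck transformation given by a simple loop around two of the removed points $P,P'$. It
acts trivially on cohomology. Consider the geodesics through $P$ and through $P'$ which are
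perpendicular to the geodesic $PP'$. Any loop homotopic to the $q$-th power of our loop
crosses the strip between them at least $2q$ times. Hence
$\ell(\Phi) \geq 2d_{\DD}(P,P')$, and Theorem \ref{thm:entropy} gives
$$
h_0(\Phi) \geq \sqrt{2}\,d_{\DD}(P,P')>0.
$$

\end{document}
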